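# Sequential model confidence sets whose multiplicity correction depends only on their size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential model confidence set contains the best of $m$ competing models at all times with a prescribed probability. Constructions from pairwise tests pay a multiplicity correction that grows with $m$. We show that, for independent and identically distributed loss vectors, a reported set of size $k$ needs only the Bonferroni correction of a problem with $k+1$ models. This holds for any number of candidates and any dependence between their losses, and the constant is sharp. In particular, one may stop as soon as some model beats each competitor in an *unadjusted* two-sided sequential test. For Gaussian losses, the result holds for every boundary. For general losses, we give a nonasymptotic, variance-adaptive version that covers unbounded scores under a moment bound. We also exhibit problems in which our sets identify the best model with probability close to one, while every procedure that remains valid for nonstationary losses has only trivial power.

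## 1 Introduction

Comparisons of forecasters or learning algorithms often start with many candidates and end with few. A benchmark may list a thousand models, of which three are serious contenders. If the evaluation is monitored as data arrive, it is natural to ask whether the error correction must account for the thousand or only for the three.

The model confidence set of Hansen et al. (2011) expresses the uncertainty about the best model through a set of data-dependent size. Arnold et al. (2026) introduced *sequential model confidence sets* (SMCSs), which are valid uniformly over time. They average pairwise e-processes over $m-1$ competitors, or over $m(m-1)$ ordered pairs. When a single comparison carries the evidence, that evidence is therefore divided by at least $m-1$. They observe that their sets are conservative, and see little room for improvement because averaging is essentially the best symmetric way of merging e-values (Vovk and Wang, 2021). They name unbounded scores and marginal coverage as directions for further work.

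Later sequential methods handle the selection of the winner in three ways. Some correct over pairs (Khosravi and Huo, 2026), as is also done for best-arm identification under adaptive sampling (Garivier and Kaufmann, 2016; Kaufmann and Koolen, 2021). Some fix the candidate in advance or on a pilot sample (Ota et al., 2026; Gao et al., 2026), so that the intersection-union principle of Berger (1982) applies. Others bet on contrasts learned from earlier observations (Kuang and Xia, 2026). This last approach needs no correction in the threshold, but an observation yields evidence only for a contrast chosen before it was seen. Sample splitting (Kim and Ramdas, 2025) is its fixed-sample counterpart.

For a fixed sample size, a more striking fact is known. Gutmann and Maymin (1987) proved that the largest of $m$ independent normal observations may be declared best if it beats the runner-up in an unadjusted two-sided test. Hung and Fithian (2019), Goldwasser et al. (2025) and Sood (2025) extended this to exponential families, unequal variances, and arbitrary Gaussian covariances and top-$K$ sets. These results verify one selection at one time, and the modern proofs condition on that selection. Under monitoring, the leader changes repeatedly, and a confidence set must be reported even when there is no clear winner.

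In this article, we prove a time-uniform theorem for confidence sets of any size. Its case $k=1$ is a sequential version of the results just cited. For $k\ge2$ and arbitrary covariances, it appears to be new even for a single look at the data. It differs from step-down selection (Finner and Giani, 1994), which must first pass the critical value for all $m$ models. It also differs from the zoom correction (Zrnic and Fithian, 2024), a fixed-sample method that discounts distant competitors using the joint error distribution.

Our proofs run time backwards. Reverse martingales are an established source of time-uniform bounds for convex functionals (Manole and Ramdas, 2023). We combine them with a potential that is charged only for comparisons on which a current leader depends. This gives a general multiple testing principle. Whereas Shaffer (1986) counts the null hypotheses that can be true together, we count the conclusions that can appear true together.

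Section 2 defines the procedure, and Section 3 states its guarantees. Section 4 treats sharpness and the price of nonstationarity, and Section 5 concludes. Proofs are in the supplementary material.

## 2 Confidence sets calibrated to their size

Let $\mathcal M_0=\{1,\dots,m\}$ index the models. Unless stated otherwise, the loss vectors $L_t=(L_{1,t},\dots,L_{m,t})$, $t\in\mathbb N$, are i.i.d. with finite mean $\mu$. Their coordinates may be arbitrarily dependent. The *superior objects* are $\mathcal M^\star=\arg\min_j\mu_j$, and the three notions of superiority in Arnold et al. (2026) all reduce to this set. A sequence $(\widehat{\mathcal M}_t)$ is an SMCS at level $\alpha$ if

$$\mathbb P(\forall t:\ \mathcal M^\star\subseteq\widehat{\mathcal M}_t)\ge1-\alpha .$$

It has *marginal coverage* if $\mathbb P(\forall t: i\in\widehat{\mathcal M}_t)\ge1-\alpha$ for each $i\in\mathcal M^\star$.

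Let $\mathcal E$ be the set of ordered pairs of distinct models. The advantage of $j$ over $l$ is $g_{jl,t}=L_{l,t}-L_{j,t}$, and $\mathcal H=\{(j,l)\in\mathcal E:\mu_j\ge\mu_l\}$ is the set of null pairs. A pairwise test produces a set $D\subseteq\mathcal E$ of significant pairs, and we say that $j$ *beats* $l$ if $(j,l)\in D$. Write

$$U_j(D)=\{l\in\mathcal M_0:(j,l)\notin D\}$$

for the set consisting of $j$ and the models it does not beat.

For each $k\in\mathbb N$, we use a pairwise test whose threshold depends on $k$ but not on $m$. Let $D^k_t$ be its significant pairs at time $t$, and define

$$\widehat{\mathcal M}_t=\bigcap_{k\ge1}\ \bigcap_{j:\,|U_j(D_t^k)|\le k}U_j(D_t^k), \tag{1}$$

where an empty intersection equals $\mathcal M_0$. In words, a model may eliminate those it beats at the $k$-th threshold, provided that at most $k$ models remain afterwards.

We say that $D$ contains a *$k$-error* if some $(j,l)\in D\cap\mathcal H$ satisfies $|U_j(D)|\le k$. If this happens with $l=i$, we speak of a *$(k,i)$-error*. Whenever (1) omits $i\in\mathcal M^\star$, some $D_t^k$ contains a $(k,i)$-error, and hence a $k$-error.

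## 3 Coverage guarantees

### 3.1 Gaussian losses

Suppose that $L_t\sim\mathcal N(\mu,\Sigma)$ and that the variances $\sigma_{jl}^2=\operatorname{Var}(g_{jl,t})>0$ are known. For a boundary $b:\mathbb N\to(0,\infty]$ and a standard Brownian motion $B$, put

$$D_t(b)=\Big\{(j,l):\sum_{s\le t}g_{jl,s}\ge b(t)\,\sigma_{jl}\sqrt t\Big\},\qquad \pi(b)=\mathbb P\big(\exists t\in\mathbb N:|B_t|\ge b(t)\sqrt t\big).$$

Thus $\pi(b)$ is the level of one two-sided sequential test between two models.

**Theorem 3.1.** *For all $m,\mu,\Sigma,b$ and $k$,*

$$\mathbb P\big(\exists t: D_t(b)\text{ contains a }k\text{-error}\big)\le\binom{k+1}{2}\pi(b), \tag{2}$$

*and, for each $i\in\mathcal M^\star$,*

$$\mathbb P\big(\exists t: D_t(b)\text{ contains a }(k,i)\text{-error}\big)\le\frac{9k-7}{2}\,\pi(b). \tag{3}$$

*Consequently, if $\sum_k\binom{k+1}2\pi(b_k)\le\alpha$, then (1) with $D^k_t=D_t(b_k)$ is an SMCS at level $\alpha$, and so is its running intersection. For marginal coverage, $\sum_k\frac{9k-7}{2}\pi(b_k)\le\alpha$ suffices.*

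Both factors equal one for $k=1$. The procedure then stops exactly when a two-sided intersection-union test would stop if it had been told the winner in advance.

Any boundary may be used, from a single look to an infinite horizon. For example, $b(t)^2=(1+\rho/t)\log\{(1+t/\rho)/\gamma^2\}$ satisfies $\pi(b)\le\gamma$ for every $\rho>0$ (Robbins, 1970).

**Example 1.** Take $m=1000$, $\alpha=0.05$ and a single look. The one-sided Bonferroni critical value is $3.89$ for $m-1$ comparisons, and $5.33$ for all ordered pairs. By (2), the value $1.96$ suffices for certifying a single model. Alternatively, $2.64$ suffices for reporting at most three.

*Remark 1.* To allow all sizes, fix weights with $\sum_kw_k\le1$ and require $\binom{k+1}2\pi(b_k)\le w_k\alpha$. The term $k=m-1$ in (1) is the all-pairs Bonferroni procedure. Hence, with $w_{m-1}=1/2$, the set (1) is never larger than the Bonferroni set at level $\alpha/2$.

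*Remark 2.* The bounds extend to countably many models. An error involving $j$ and $l$ remains an error in every finite subfamily containing both, so continuity of measure applies.

### 3.2 Arbitrary loss distributions

We now drop normality and estimate the variances. Fix $n\ge2$, $\ell\ge1$, $\varepsilon\in(0,1/2]$ and scales $c_{jl}=c_{lj}>0$. For $e\in\mathcal E$, let $\tilde g_{e,s}$ be $g_{e,s}/c_e$ clipped to $[-1,1]$, and set

$$\bar g_{e,t}=\frac1t\sum_{s\le t}\tilde g_{e,s},\qquad q_{e,t}=\frac1t\sum_{s\le t}\tilde g_{e,s}^2,\qquad \tau=\sup_e\mathbb E\Big(\frac{|g_{e,1}|}{c_e}-1\Big)^+ .$$

With $x=\sqrt{2\ell/(n-1)}$, define $D_t=\emptyset$ for $t<n$ and

$$D_t=\Big\{e:\bar g_{e,t}\ge x\sqrt{q_{e,t}+x^2/\varepsilon^2}\Big\},\qquad t\ge n. \tag{4}$$

**Theorem 3.2.** *For any i.i.d. loss vectors with finite mean, inequalities (2) and (3) hold for the sets (4), with $\pi(b)$ replaced by*

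$$\pi^\ast=2\exp\Big\{-\frac{\ell}{1+2\varepsilon}+\varepsilon(2+n\tau)\Big\}.$$

Neither the rule nor the bound involves $m$. The supremum defining $\tau$ is outside the expectation, so no envelope over the models is needed. The leading term $x\sqrt{q_{e,t}}$ in (4) has the Gaussian constant as $\varepsilon\to0$.

A union bound over epochs, as in the stitching method of Howard et al. (2021), gives the following.

**Corollary 3.3.** *Let $\alpha\le1/2$, let $2\le n_1<n_2<\cdots$, and let $(w_k)$ and $(\eta_r)$ be positive weights, each with sum at most one. For each $r$, choose $\varepsilon_r\in(0,1/2]$ and scales for which $\tau\le1/n_r$. For $n_r\le t<n_{r+1}$, let $D^k_t$ be given by (4) with these scales, $n=n_r$, $\varepsilon=\varepsilon_r$ and*

$$\ell=(1+2\varepsilon_r)\Big\{\log\frac{k(k+1)}{\alpha w_k\eta_r}+3\varepsilon_r\Big\}.$$

*Put $D_t^k=\emptyset$ for $t<n_1$. Then (1) and its running intersection are SMCSs at level $\alpha$.*

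For bounded differences, one takes $c_e$ equal to the bound, so that $\tau=0$. For unbounded scores, such as the squared error or the logarithmic score, suppose that $\mathbb E|g_{e,1}|^p\le M_e^p$ with known $M_e$ and $p>2$. Then $c_e=M_en_r^{1/p}$ gives $\tau\le1/n_r$. In the original units, the regularizing term in (4) adds $O(M_e\ell\,n_r^{1/p-1}/\varepsilon_r)$ to the threshold, which is of lower order than $n_r^{-1/2}$ for slowly varying $\ell$ and $\varepsilon_r$. Some tail condition is unavoidable (Bahadur and Savage, 1956).

*Remark 3.* For strictly stationary, $\beta$-mixing losses, one may apply these rules to block averages separated by gaps of length $G$. The law of the first $T$ blocks is within total variation distance $T\beta(G)$ of an i.i.d. law (Yu, 1994). Monitoring $T$ blocks therefore adds at most $T\beta(G)$ to the error probability.

### 3.3 The underlying multiple testing principle

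Both theorems are instances of one result. Let $\mathcal E$ now be any finite set of comparisons, with null set $\mathcal H$. For $\omega\in[0,\infty)^{\mathcal E}$ and $A\subseteq\mathcal E$, write $\omega(A)=\sum_{e\in A}\omega_e$.

A *claim* $C$ is a finite nonempty subset of $[0,\infty)^{\mathcal E}$. Each element represents an objection that the data must overcome. We say that $D\subseteq\mathcal E$ *supports* $C$ if $\omega(D)\ge1$ for all $\omega\in C$. The claim is *false* if some $\omega\in C$ vanishes outside $\mathcal H$.

Call $\omega\in C$ *$A$-minimal* if no $\omega'\in C$ satisfies both $\omega'\le\omega$ on $A$ and $\omega'(A)<\omega(A)$. Let $N_C(A)$ be the largest value of $\omega(A)$ among the $A$-minimal elements of $C$. A finite family $\mathcal C$ of claims has *load* at most $N$ if

$$\sum_{C\in\mathcal C}N_C(A)\le N\quad\text{for every sign pattern }A.$$

We consider two settings.

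* **(G)** The losses are Gaussian, and each $e$ indexes a linear form $z_e$ with $\operatorname{Var}z_e(L_1)=1$. The null set is $\mathcal H=\{e:z_e(\mu)\le0\}$. With $\bar L_t$ the running mean, $D_t=\{e:\sqrt t\,z_e(\bar L_t)\ge b(t)\}$. The sign patterns are the sets $\{e:z_e(y)>0\}$, $y\in\mathbb R^m$.
* **(N)** The setting of Section 3.2. The sign patterns are the *antisymmetric* sets of pairs, that is, those never containing both $(j,l)$ and $(l,j)$.

**Theorem 3.4.** *Let $\mathcal C$ be a family of false claims with load at most $N$, where $N\ge1$. The probability that some $D_t$ supports some claim in $\mathcal C$ is at most $N\pi(b)$ in setting (G), and at most $N\pi^\ast$ in setting (N).*

The idea is easiest to see for a single winner. Viewed backwards from $t=\infty$, the running mean is a martingale that starts at the truth. A wrong model can take the lead only with margin zero. Its margin is then a minimum of martingales, and hence a supermartingale. Since only one model leads at a time, all wrong leaders together behave like one reflected Brownian motion.

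**Lemma 3.5.** *With respect to antisymmetric sign patterns, there is a family of false claims with load at most $\binom{k+1}2$ such that every $D$ containing a $k$-error supports one of them. For $i\in\mathcal M^\star$, the same holds for $(k,i)$-errors with load at most $(9k-7)/2$.*

Theorem 3.2 follows at once. So does Theorem 3.1, on taking $z_{jl}(y)=(y_l-y_j)/\sigma_{jl}$. A further consequence concerns mutually exclusive conclusions.

**Corollary 3.6.** *Let $S_1,\dots,S_R\subseteq\mathcal E$ be nonempty, and suppose that no sign pattern contains two of them. The probability that $S_a\subseteq D_t$ for some $t$ and some $a$ with $S_a\cap\mathcal H\neq\emptyset$ is at most $\pi(b)$ in (G), and at most $\pi^\ast$ in (N).*

*Proof.* The claim $C_a=\{\mathbf 1_{\{e\}}:e\in S_a\}$ is supported by $D$ if and only if $S_a\subseteq D$. It is false if $S_a$ meets $\mathcal H$. Since $N_{C_a}(A)=\mathbf 1\{S_a\subseteq A\}$, the load is at most one. ∎

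Hence a data-selected top-$K$ set, for fixed $K$, or a complete ranking can be certified sequentially with no correction. In setting (G), the same holds for deciding which of finitely many disjoint open polyhedral cones contains $\mu$. The generalized likelihood ratio stopping rule for that problem is thus valid with a one-dimensional threshold when all coordinates are observed.

## 4 Sharpness and the price of nonstationarity

**Proposition 4.1.** *Let $m=k+1$, $\Sigma=I$, and let all means be equal. For $k=1$, equality holds in (2) for every boundary. For any $k$ and a single look, the ratio of the two sides of (2) tends to one as the threshold tends to infinity.*

The procedures of Arnold et al. (2026) remain valid when the conditional mean losses vary predictably. We now show that no procedure with this property can match (1).

Call a procedure based on the observed losses *strongly valid* if the following holds. Whenever $L_t\mid\mathcal F_{t-1}\sim\mathcal N(\mu_t,I)$ for some filtration and predictable $\mu_t$, and a fixed model $i$ satisfies $\mu_{i,t}=\min_j\mu_{j,t}$ almost surely for all $t$, the probability of ever excluding $i$ is at most $\alpha$. This is marginal coverage of the strongly superior objects. It holds for any method that excludes a model only when a test supermartingale for its conditional superiority reaches $1/\alpha$, however the bets are learned.

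Fix $n\ge2$ and $\Delta>0$, and let $\Gamma=\{2\log m/(n-1/2)\}^{1/2}$. Under $\mathbb P_m$, draw $J$ uniformly from $\{2,\dots,m\}$. Given $J$, let the losses be i.i.d. $\mathcal N(\mu,I)$ with

$$\mu_J=0,\qquad \mu_1=\Delta,\qquad \mu_l=\Gamma\quad\text{for all other }l.$$

Thus model 1 is an incumbent, and one better challenger is hidden among many poor ones. Let $F_t$ be the event that model 1 has been excluded by time $t$. Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 4.2.** *Let $t\ge n$ be fixed and let $m\to\infty$.*

*(a) For the sets of Theorem 3.1, with $b_1$ not depending on $m$,*

$$\liminf\mathbb P_m\big(\widehat{\mathcal M}_t\subseteq\{J\}\big)\ge\Phi\big(\Delta\sqrt{t/2}-b_1(t)\big).$$

*(b) Every SMCS for i.i.d. $\mathcal N(\mu,I)$ losses satisfies $\limsup\mathbb P_m(F_{n-1})\le\alpha$ and*

$$\limsup\mathbb P_m(F_t)\le\Phi\big(\Delta\sqrt{t/2}-z_\alpha\big).$$

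*(c) Every strongly valid procedure satisfies*

$$\limsup\mathbb P_m(F_t)\le\Phi\big(\Delta\sqrt{(t-n+1)/2}-z_\alpha\big).$$

By (a) and (b), our procedure becomes informative at the first possible time. It then attains the power envelope, except that $z_\alpha$ is replaced by the boundary for monitoring two models. By (c), a strongly valid procedure in effect loses the first $n-1$ observations.

For example, take $\Delta=n^{-1/4}$ and the boundary of Robbins. Let $m\to\infty$ and then $n\to\infty$. At time $n$, our set has shrunk to the best model with probability tending to one. Every strongly valid procedure has limiting power at most $\alpha$ against the incumbent at that time. A pairwise test whose threshold diverges with $m$ fares worse still: at each fixed time, its probability of finding $J$ better than the incumbent tends to zero.

## 5 Discussion

For i.i.d. evaluation data, the multiplicity correction of an SMCS is determined by the number of models it retains. This holds in finite samples, uniformly over time, under arbitrary dependence between models, and for heavy-tailed scores. A poor candidate costs nothing beyond the need to beat it.

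The results have limits. Theorem 4.2 shows that they cannot extend to the nonstationary hypotheses of Arnold et al. (2026), for which forward-time methods remain the appropriate tool. Our proofs also require that every model is evaluated on every observation.

We have not determined the best constant in (3). Nor do we know whether the weights over $k$ in Remark 1 can be avoided, or how to exploit strong correlation among the retained models.

# Supplementary material

## A The potential and the proof of Lemma 3.5

For a family $\mathcal C$ of false claims with load at most $N$, define

$$\Psi(v)=\sum_{C\in\mathcal C}\min_{\omega\in C}\langle\omega,v\rangle,\qquad v\in[0,\infty)^{\mathcal E}.$$

This function is continuous and nondecreasing in each coordinate.

**Lemma A.1.** *Let $v$ vanish outside a sign pattern $A$, and let $c\ge0$.*

*(i) There are minimizers $\omega^C\in C$ in $\Psi(v)$ with $\sum_C\omega^C(A)\le N$.*

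*(ii) If $v\le c$ on $\mathcal H$, then $\Psi(v)\le Nc$.*

*(iii) If $v\ge c$ on a set that supports some claim in $\mathcal C$, then $\Psi(v)\ge c$.*

*Proof.* Given $\omega\in C$, choose $\omega'\in C$ with the smallest $\omega'(A)$ among those with $\omega'\le\omega$ on $A$. Then $\omega'$ is $A$-minimal, so $\omega'(A)\le N_C(A)$. Also $\langle\omega',v\rangle\le\langle\omega,v\rangle$. Starting from a minimizer $\omega$ proves (i).

For (ii), start from an $\omega$ that vanishes outside $\mathcal H$. Then $\omega'$ vanishes on $A\setminus\mathcal H$, and so $\langle\omega',v\rangle\le cN_C(A)$. Part (iii) is immediate from the definition of support. ∎

*Proof of Lemma 3.5.* Let $A$ be antisymmetric. Put $\mathcal E_j=\{(j,l):l\ne j\}$ and $\nu_j=|\mathcal E_j\setminus A|$.

Fix $K\ge1$, and let $r$ be the number of models with $\nu_j<K$. Each unordered pair of these models contributes at least one to the sum of their $\nu_j$. That sum therefore lies between $\binom r2$ and $r(K-1)$. It follows that

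$$r\le2K-1,\qquad \sum_j(K-\nu_j)^+\le rK-\binom r2\le\binom{K+1}2. \tag{5}$$

We also use an exchange argument. Suppose that $S\subseteq\mathcal E_j$ satisfies $|S\cap A|>(K-\nu_j)^+$. Take $(K-\nu_j)^+$ elements of $S\cap A$ and $\min(K,\nu_j)$ elements of $\mathcal E_j\setminus A$. They form a $K$-subset $S'$ of $\mathcal E_j$ with $S'\cap A\subsetneq S\cap A$.

For $k$-errors, consider the false claims

$$C_j=\{\mathbf 1_{\mathcal E_j\cap\mathcal H}\}\cup\{\mathbf 1_S:S\subseteq\mathcal E_j,\ |S|=k\},\qquad j\in\mathcal M_0.$$

If $j$ causes a $k$-error in $D$, then $D$ meets $\mathcal E_j\cap\mathcal H$ and omits at most $k-1$ elements of $\mathcal E_j$. Hence $D$ supports $C_j$. The exchange argument with $K=k$ gives $N_{C_j}(A)\le(k-\nu_j)^+$. By (5), the load is at most $\binom{k+1}2$.

For $(k,i)$-errors, let $K=2k-1$ and consider the false claims

$$C_j'=\{\mathbf 1_{\{(j,i)\}}\}\cup\{k^{-1}\mathbf 1_S:S\subseteq\mathcal E_j,\ |S|=K\},\qquad j\ne i.$$

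If $j$ causes a $(k,i)$-error, then $(j,i)\in D$, and every such $S$ has at least $k$ elements in $D$. Hence $D$ supports $C'_j$.

If $\nu_j\ge K$, some element of $C_j'$ vanishes on $A$, so $N_{C_j'}(A)=0$. Otherwise, the exchange argument gives

$$N_{C'_j}(A)\le\max\Big\{1,\frac{K-\nu_j}{k}\Big\}=1+\frac{(k-1-\nu_j)^+}{k}.$$

By (5), the load is at most $(4k-3)+\binom k2/k=(9k-7)/2$. ∎

## B Proof of Theorem 3.4 in setting (G)

Let $X_s=\mu+\Sigma^{1/2}W_s$ for a standard Brownian motion $W$ in $\mathbb R^m$. The processes $(\bar L_t)_{t\in\mathbb N}$ and $(X_{1/t})_{t\in\mathbb N}$ are Gaussian with the same mean and covariance, so we may work with the latter. Each $z_e(X_s)$ is a Brownian motion with unit variance rate.

Let $\mathcal U$ be the class of even functions $f:\mathbb R\to[0,1]$ that are nondecreasing on $[0,\infty)$ and continuous at zero. The heat semigroup $P_sf(u)=\mathbb Ef(u+B_s)$ preserves $\mathcal U$, because $\mathbb P(|u+B_s|>r)$ is nondecreasing in $|u|$. For $f\in\mathcal U$, define

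$$V_f(y)=\Psi\Big(\big(f(z_e(y)^+)-f(0)\big)_{e\in\mathcal E}\Big)+Nf(0).$$

**Lemma B.1.** *For $f\in\mathcal U$, $s>0$ and $y\in\mathbb R^m$,*

$$\mathbb E\,V_f(y+\Sigma^{1/2}W_s)\le V_{P_sf}(y).$$

*Proof.* First suppose that $f$ is twice continuously differentiable with $|f''|\le K_f$. Consider a step of length $\delta$ from $y$. Write $z_e=z_e(y)$, $A=\{e:z_e>0\}$ and $v_e=P_\delta f(z_e^+)-P_\delta f(0)$. Choose minimizers $\omega^C$ for $v$ by Lemma A.1(i). Using them after the step gives

$$\mathbb E\,V_f(y+\Sigma^{1/2}W_\delta)\le Nf(0)+\sum_C\sum_e\omega^C_e\,\mathbb E\big[f((z_e+B_\delta)^+)-f(0)\big].$$

For $e\in A$, we use $f(u^+)\le f(u)$. The last expectation is then at most $v_e+P_\delta f(0)-f(0)$.

For $e\notin A$, we use $f(u)-f(0)\le K_fu^2/2$. The expectation is then at most

$$\tfrac12K_f\,\mathbb E\big((z_e+B_\delta)^+\big)^2\le K_f\,\delta\, e^{-z_e^2/(2\delta)}.$$

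Since $P_\delta f(0)\ge f(0)$ and $\sum_C\omega^C(A)\le N$, we obtain

$$\mathbb E\,V_f(y+\Sigma^{1/2}W_\delta)\le V_{P_\delta f}(y)+K_0K_f\,\delta\sum_e e^{-z_e(y)^2/(2\delta)}, \tag{6}$$

where $K_0$ depends only on $\mathcal C$.

Apply (6) successively to $R$ steps of length $\delta=s/R$. The bound $K_f$ holds for every $P_{i\delta}f$. After $i$ steps, $z_e$ is normal with variance $i\delta$, so the exponential in (6) has expectation at most $(1+i)^{-1/2}$. The accumulated error is at most $2K_0K_f|\mathcal E|\,s/\sqrt R$, which vanishes as $R\to\infty$.

For general $f\in\mathcal U$, apply this result to $P_\eta f$ and let $\eta\downarrow0$. We have $P_\eta f\to f$ at zero and almost everywhere, and $P_{s+\eta}f\to P_sf$ everywhere. Each $z_e(y+\Sigma^{1/2}W_s)$ has a density, so bounded convergence completes the proof. ∎

Now put $s_t=1/t$ and $\beta_t=b(t)/\sqrt t$. Define functions in $\mathcal U$ recursively by

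$$\tilde f_1=0,\qquad f_t(u)=\max\big\{\mathbf 1\{|u|\ge\beta_t\},\tilde f_t(u)\big\},\qquad \tilde f_{t+1}=P_{s_t-s_{t+1}}f_t .$$

By the Markov property,

$$f_t(u)=\mathbb P\big(\exists r\le t:|u+B_{s_r-s_t}|\ge\beta_r\big).$$

Let $\rho_t(y)$ be the probability, given $X_{s_t}=y$, that one of $D_1,\dots,D_t$ supports a claim in $\mathcal C$. We show by induction that $\rho_t\le V_{f_t}$.

If $D_t=\{e:z_e(y)\ge\beta_t\}$ supports a claim, Lemma A.1(iii) gives

$$V_{f_t}(y)\ge1-f_t(0)+Nf_t(0)\ge1.$$

Otherwise, $\rho_1(y)=0$ in the case $t=1$. For $t\ge2$, the Markov property, the induction hypothesis and Lemma B.1 give $\rho_t(y)\le V_{\tilde f_t}(y)$. Since $\tilde f_t\le f_t$ with equality at zero, $V_{\tilde f_t}\le V_{f_t}$. This completes the induction.

Fix a horizon $T$. One more application of Lemma B.1 gives

$$\mathbb E\rho_T(X_{s_T})\le V_{P_{s_T}f_T}(\mu).$$

At $\mu$, the argument of $\Psi$ vanishes on $\mathcal H$, so this $\Psi$-term is zero by Lemma A.1(ii). The right side therefore equals

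$$N\,P_{s_T}f_T(0)=N\,\mathbb P\big(\exists r\le T:|B_{1/r}|\ge b(r)/\sqrt r\big)\le N\pi(b).$$

The last step uses that $(rB_{1/r})_{r>0}$ is a standard Brownian motion. Letting $T\to\infty$ finishes the proof. ∎

## C Proof of Theorem 3.4 in setting (N)

Write $n'=n-1$, so that $n'x^2=2\ell$, and put

$$\kappa=1+2\varepsilon,\qquad a=\frac{x^2}{\varepsilon^2},\qquad \theta=\frac{n'x}{\kappa},\qquad \delta=\frac{\varepsilon}{n'x},\qquad \lambda=\frac{0.4\,\varepsilon\theta}{x}+\frac{\kappa\theta^2}{2}.$$

Note that $\delta<x$. Let $Y_{e,t}=\bar g_{e,t}/\sqrt{q_{e,t}+a}$, so that $D_t=\{e:Y_{e,t}\ge x\}$ for $t\ge n$. The set $A_t=\{e:\bar g_{e,t}>0\}$ is antisymmetric.

Let $\mathcal G_t$ be generated by the unordered collection $L_1,\dots,L_t$ and by $L_{t+1},L_{t+2},\dots$. These $\sigma$-algebras decrease in $t$. Given $\mathcal G_t$, the vector $L_t$ is uniformly distributed on that collection. Write $\mathbb E_t$ for conditional expectation given $\mathcal G_t$.

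**Lemma C.1.** *Let $t>n$ and $h=1/(t-1)$. On the event $0<Y_{e,t}<x$, the increment $\zeta=Y_{e,t-1}-Y_{e,t}$ satisfies $\mathbb E_te^{\pm\theta\zeta}\le e^{\lambda h^2}$.*

*Proof.* Drop the indices $e$ and $t$, and let $G=\tilde g_{e,t}$. Then $\mathbb E_tG=\bar g$ and $\mathbb E_tG^2=q$. Put

$$\xi=\frac{h(\bar g-G)}{\sqrt{q+a}},\qquad u=\frac{h(q-G^2)}{q+a},\qquad \phi(u)=(1+u)^{-1/2}.$$

Removing the $t$-th observation gives $Y_{e,t-1}=(Y+\xi)\phi(u)$, and hence

$$\zeta=\xi\phi(u)+Y(\phi(u)-1).$$

Both $\xi$ and $u$ are conditionally centered. Using $|G|\le1$, $q/(q+a)^2\le1/(4a)$ and $h\le1/n'$, we find

$$\mathbb E_t\xi^2\le h^2,\qquad |\xi|\le\frac{2h\varepsilon}{x},\qquad \mathbb E_tu^2\le\frac{h^2\varepsilon^2}{4x^2},\qquad |u|\le\frac{h\varepsilon^2}{x^2}\le\frac{\varepsilon^2}{2}\le\frac18 .$$

For $|u|\le1/8$, Taylor's theorem gives

$$|\phi(u)-1|\le0.62|u|,\qquad |\phi(u)-1+u/2|\le0.53u^2.$$

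We have $\mathbb E_t\zeta=\mathbb E_t[\xi(\phi(u)-1)]+Y\,\mathbb E_t[\phi(u)-1+u/2]$. The Cauchy–Schwarz and Minkowski inequalities, with $Y<x$ and $\varepsilon\le1/2$, yield

$$|\mathbb E_t\zeta|\le\frac{h^2\varepsilon}{x}(0.31+0.14\varepsilon)\le\frac{0.4\,h^2\varepsilon}{x},$$

$$(\mathbb E_t\zeta^2)^{1/2}\le h(1+0.31\varepsilon^2+0.31\varepsilon)\le h(1+\varepsilon/2),$$

$$|\zeta|\le\frac{h\varepsilon}{x}(2+0.62\varepsilon^2+0.62\varepsilon)\le\frac{2.5\,h\varepsilon}{x}.$$

In particular, $\theta|\zeta|\le H:=2.5\,\varepsilon/\kappa<3$. For $|y|\le H$, we have $e^y\le1+y+y^2/\{2(1-H/3)\}$. Moreover,

$$\frac{(1+\varepsilon/2)^2}{1-H/3}=\kappa\,\frac{(1+\varepsilon/2)^2}{1+7\varepsilon/6}\le\kappa .$$

Therefore $\mathbb E_te^{\pm\theta\zeta}\le1+\lambda h^2\le e^{\lambda h^2}$. ∎

Define

$$\chi(y)=\cosh\big\{\theta(\min(y,x)-\delta)^+\big\}-1,\qquad \gamma_t=\exp\Big(-\lambda\sum_{r\ge t}r^{-2}\Big),\qquad v_{e,t}=\gamma_t\,\chi(Y_{e,t}).$$

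The vector $v_t$ vanishes outside $A_t$, and $\gamma_{t-1}=\gamma_te^{-\lambda h^2}$. We claim that, for $t>n$,

$$\mathbb E_tv_{e,t-1}\le v_{e,t}+(\gamma_t-\gamma_{t-1})\,\mathbf 1\{e\in A_t\}. \tag{7}$$

There are three cases.

* If $e\notin A_t$, then $\bar g_{e,t-1}\le h$. Hence $Y_{e,t-1}\le h/\sqrt a\le\delta$ and $v_{e,t-1}=0$.
* If $Y_{e,t}\ge x$, then $v_{e,t-1}\le\gamma_{t-1}\chi(x)\le v_{e,t}$.
* If $0<Y_{e,t}<x$, put $y=(Y_{e,t}-\delta)^+$. Then $1+\chi(Y_{e,t-1})\le\cosh\{\theta(y+\zeta)\}$. By Lemma C.1, the conditional expectation of the right side is at most $e^{\lambda h^2}\{1+\chi(Y_{e,t})\}$. Multiplying by $\gamma_{t-1}$ gives (7).

Let $Z_t=\Psi(v_t)+N\gamma_t$. Choose $\mathcal G_t$-measurable minimizers for $v_t$ by Lemma A.1(i), and use them to bound $\Psi(v_{t-1})$ from above. Then (7) gives $\mathbb E_tZ_{t-1}\le Z_t$. Thus, for every $T$, the sequence $Z_T,Z_{T-1},\dots,Z_n$ is a nonnegative supermartingale.

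Suppose that $D_t$ supports a claim in $\mathcal C$ at some $t\ge n$. Lemma A.1(iii), $N\ge1$ and $\sum_{r\ge n}r^{-2}\le1/n'$ give

$$Z_t\ge\gamma_n\cosh\{\theta(x-\delta)\}\ge\frac12\exp\Big(\theta x-\theta\delta-\frac{\lambda}{n'}\Big)=\frac12\exp\Big(\frac{\ell-1.4\,\varepsilon}{\kappa}\Big). \tag{8}$$

It remains to bound the starting value. As $T\to\infty$, the strong law gives

$$Y_{e,T}\to y_e=\frac{\mathbb E\tilde g_{e,1}}{(\mathbb E\tilde g_{e,1}^2+a)^{1/2}}.$$

The set $\{e:y_e>0\}$ is antisymmetric. For $e\in\mathcal H$, we have $\mathbb Eg_{e,1}\le0$, so $\mathbb E\tilde g_{e,1}\le\tau$ and $y_e\le\tau\varepsilon/x$. Bounded convergence and Lemma A.1(ii) give

$$\lim_{T\to\infty}\mathbb EZ_T=\Psi\big((\chi(y_e))_e\big)+N\le N\cosh(\theta\tau\varepsilon/x)\le Ne^{n\varepsilon\tau}.$$

Apply Ville's maximal inequality to $Z_T,\dots,Z_n$ at the level in (8), and let $T\to\infty$. The probability that any claim in $\mathcal C$ is ever supported is at most

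$$2N\exp\Big(-\frac{\ell-1.4\,\varepsilon}{\kappa}+n\varepsilon\tau\Big)\le N\pi^\ast. \qquad∎$$

*Proof of Corollary 3.3.* The stated $\ell$ exceeds one. By Theorem 3.2, a $k$-error in epoch $r$ has probability at most $\alpha w_k\eta_r$. Summing over $k$ and $r$ proves the claim. ∎

## D Proofs for Section 4

*Proof of Proposition 4.1.* All pairs are null. Any model that beats another leaves at most $k$ models. A $k$-error therefore occurs exactly when one of the $\binom{k+1}2$ two-sided tests rejects. This gives equality for $k=1$.

At a single look, the statistics of two distinct unordered pairs have correlation at most $1/2$ in absolute value. As the threshold grows, the probability that both reject is $o(\pi(b))$. The second Bonferroni inequality gives the claim. ∎

*Proof of Theorem 4.2.* (a) With probability tending to one, all $l\notin\{1,J\}$ satisfy

$$\bar L_{l,t}\ge\Gamma-\sqrt{2\log m/t}.$$

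For $t\ge n$, the right side tends to infinity, so $J$ beats all these models with probability tending to one. The statistic comparing $J$ with model 1 has law $\mathcal N(\Delta\sqrt{t/2},1)$. If it also reaches $b_1(t)$, then $U_J(D^1_t)=\{J\}$. This proves (a).

(b) Take $m$ so large that $\Gamma\ge\Delta$. Let $\mathbb Q_0$ be the i.i.d. law with mean $(\Delta,\Gamma,\dots,\Gamma)$, under which model 1 is superior. On the first $n-1$ observations, the likelihood ratio of $\mathbb P_m$ to $\mathbb Q_0$ is

$$\Lambda=\frac1{m-1}\sum_{l=2}^m\exp(\rho G_l-\rho^2/2).$$

Here the $G_l$ are i.i.d. standard normal under $\mathbb Q_0$, and $\rho^2=2r\log m$ with $r=(n-1)/(n-1/2)<1$.

The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_i\xi_i|^p\le2\sum_i\mathbb E|\xi_i|^p$ for independent centered variables and $1\le p\le2$. For $1<p<1/r\le 3/2$, it gives

$$\mathbb E_{\mathbb Q_0}|\Lambda-1|^p\le2^{p+1}(m-1)^{1-p}\,m^{rp(p-1)}\to0.$$

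The two laws of the first $n-1$ observations thus have total variation distance $o(1)$. Hence $\mathbb P_m(F_{n-1})\le\alpha+o(1)$.

For the second bound, condition on $J$ and compare with the i.i.d. law in which $\mu_1$ and $\mu_J$ both equal $\Delta/2$. Under that law, $F_t$ has probability at most $\alpha$. The squared distance between the two mean vectors, summed over $t$ observations, is $t\Delta^2/2$. The Neyman–Pearson lemma gives the bound.

(c) Construct a law $\mathbb Q$ as follows.

1. Generate the first $n-1$ observations from $\mathbb Q_0$.
2. Draw $J$ from its $\mathbb P_m$-conditional distribution given these observations, and include it in $\mathcal F_{n-1}$.
3. From time $n$ on, give models 1 and $J$ the mean $\Delta/2$, and all others the mean $\Gamma$.

The means are predictable, and model 1 has the smallest mean at all times. Strong validity gives $\mathbb Q(F_t)\le\alpha$.

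Let $\mathbb Q'$ be the same construction with $\mu_J=0$ and $\mu_1=\Delta$ from time $n$ on. Given the first $n-1$ observations, $J$ and the later observations have the same conditional law under $\mathbb Q'$ and $\mathbb P_m$. By the proof of (b), $\mathbb P_m(F_t)=\mathbb Q'(F_t)+o(1)$.

Up to time $t$, the log-likelihood ratio of $\mathbb Q'$ to $\mathbb Q$ has law $\mathcal N(-d^2/2,d^2)$ under $\mathbb Q$, where $d^2=(t-n+1)\Delta^2/2$. The Neyman–Pearson lemma gives $\mathbb Q'(F_t)\le\Phi(d-z_\alpha)$, which proves (c). ∎
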